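# Complete Quantum Caging in All-Bands-Flat Lattices and Its Exact Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider bosons with on-site Hubbard interaction on periodic networks with $\nu$ bands. Danieli *et al.* [arXiv:2004.11880] found interaction-renormalized compact states of two and three particles in two-band chains, coexisting with mobile pairs. We prove their conjecture that such states exist for any particle number, band number and dimension. We then show that much more can be caged. Let $g(\nu)=\exp[(1+o(1))\sqrt{\nu\ln\nu}]$ be Landau's function. There are connected $\nu$-band chains in which *every* compact state of fewer than $g(\nu)$ bosons stays confined, for any constant or time-dependent interaction strength. Our main result is that this is optimal: for all large $\nu$, no extended $\nu$-band network, of any dimension or hopping range, also cages $g(\nu)$ bosons in this sense. If the interaction is held constant, we show that a cluster of at most $\nu\,3^{(\nu-1)/3}$ bosons is generically mobile.

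## I. Introduction

In an all-bands-flat (ABF) network, destructive interference confines a single particle to a finite cage [1]. The Hubbard interaction breaks this confinement. In the diamond chain it produces mobile pairs, although some two-particle states remain compact and only shift in energy [2]. Pair transport is tied to a local $\mathbb Z_2$ symmetry [3] and to conserved local parities [4,5].

Danieli, Andreanov, Mithun and Flach [6] related these features to caging in the classical nonlinear model [7]. They obtained renormalized compact states of $M=2,3$ particles in two-band chains. They conjectured that such states exist for every $M$ and in every network with nonlinear caging. In their examples the compact states coexist with dispersive bands of pairs.

Several routes to stronger confinement are known. Specially designed density interactions remove particle transport altogether [8]. With on-site interactions, a strongly bound cluster sees a multiplied flux, so its effective bands can be flattened [9–11]. Multi-path cages have been built for single particles [12,13], and Josephson arrays can carry discrete gauge groups larger than $\mathbb Z_2$ [14]. To our knowledge, it has not been determined how many Hubbard bosons a lattice can cage completely.

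Here we answer this question. Section III proves the existence conjectures of Ref. [6]. Section IV constructs networks in which the whole $M$-particle spectrum is flat for every $M<g(\nu)$, where $g(\nu)$ is the largest order of a permutation of $\nu$ objects. The construction uses local cyclic symmetries in the spirit of Refs. [3,14]. Section V contains the main result, a matching upper bound that assumes no symmetry of the network beyond periodicity.

## II. Networks and caging

The sites are $x\in\mathbb Z^d\times\{1,\dots,\nu\}$, and the second entry is the *type* of the site. The Hamiltonian is

$$H(U)=H_0+UV,\qquad H_0=\sum_{x,y}h_{yx}c_y^\dagger c_x,\qquad V=\frac12\sum_x n_x(n_x-1),\tag{1}$$

where $h$ is Hermitian, translation invariant and of finite range. A *bond* is a pair $x\to y$ of distinct sites with $h_{yx}\ne0$. The network is *extended* if its bonds form at least one infinite connected component.

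Fix the particle number $M$. A state is *compact* if it is a finite combination of Fock states. Let $\mathcal A$ be the algebra generated by $1$, $H_0$ and $V$. A compact state $\psi$ is *caged* if $\mathcal A\psi$ is finite dimensional.

Equivalently, $\psi$ stays in one finite region under every piecewise constant protocol $U(t)$. Indeed, derivatives of the evolved state with respect to the durations of the pieces produce all words in $H_0$ and $V$. Switching between two fixed values of $U$ already suffices for this.

A network *cages $M$ bosons* if all compact $M$-boson states are caged. The $M$-particle space then has, for every $U$, an orthonormal basis of compact eigenstates. For $M=1$ this is the ABF property. The *threshold* $\mu$ is the smallest $M$ that is not caged. We also say that $M$ bosons are *caged at $U$* if the weaker condition holds with $\mathcal A$ replaced by the polynomials in $H(U)$.

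We detect the breakdown of caging with a trace, as is common for periodic graphs [15]. Let $T$ be translation invariant and act on the span of finitely many Fock states and their translates, with a continuous Bloch matrix $T(k)$. For a translation $s$ put

$$\tau_s(T)=\sum_{\phi\ \text{mod translations}}\big(\text{coefficient of }\phi+s\text{ in }T\phi\big).\tag{2}$$

This is a Fourier coefficient of $\operatorname{tr}T(k)$. If a nonzero polynomial annihilates $T$, the eigenvalues of $T(k)$ lie in a finite set, so $\tau_s(T)=0$ for all $s\neq0$. Such a polynomial exists whenever $T\in\mathcal A$ and $M$ bosons are caged.

## III. Many-body interactions

The *quantum caging networks* of Ref. [6] are those meeting the nonlinear caging criterion of Ref. [7]. They have a periodic orthonormal basis of compact orbitals $\varphi_{na}$ in which $H_0$ does not connect different cells $n$. In this basis $V$ contains only the terms

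$$c^\dagger_{na}c^\dagger_{nb}c_{mc}c_{me}\qquad\text{and}\qquad c^\dagger_{na}c^\dagger_{mb}c_{nc}c_{me}.\tag{3}$$

Put $\rho_n(x)=\sum_a|\varphi_{na}(x)|^2$. Two cells *overlap* if $\sum_x\rho_n(x)\rho_m(x)>0$.

**Proposition 1.** For every extended quantum caging network there is $c>0$ with the following property. For each $M\ge2$ there is a set $S$ of $M$ cells, connected through overlaps, such that the $\nu^M$ states with one boson in each cell of $S$ span an $\mathcal A$-invariant space. At every $U$, some level in this space has $dE/dU\ge c(M-1)$.

*Proof.* The two ends of a bond lie in the support of a common cell, because $h$ is block diagonal in the cells. An infinite path of bonds therefore gives an infinite connected set of overlapping cells, from which we choose $S$.

The first term in Eq. (3) annihilates states with at most one boson per cell. The second term and $H_0$ preserve the cell occupations. So the space is invariant, as also follows from the local parities [4,6]. The mean slope of its levels is

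$$\nu^{-M}\operatorname{Tr}V=\frac{2}{\nu^2}\sum_{\{n,m\}\subset S}\ \sum_x\rho_n(x)\rho_m(x).\tag{4}$$

At least $M-1$ pairs overlap. Up to translation there are finitely many overlapping pairs, so each contributes at least some $c>0$. ∎

Translating $S$ makes these levels macroscopically degenerate. This proves both existence conjectures of Ref. [6]. It concerns only part of the Hilbert space, and we now turn to all of it.

## IV. Completely caging networks

### A. Construction and conserved quantities

Choose positive integers $q_1,\dots,q_r$. Join each node $n\in\mathbb Z^d$ to each $n+e_i$ by a *link* made of $r$ consecutive layers. Layer $k$ has sites $j\in\mathbb Z_{q_k}$ and carries the modes

$$u=q_k^{-1/2}\sum_jc_j,\qquad w=q_k^{-1/2}\sum_j\omega_k^{\,j}c_j,\qquad\omega_k=e^{2\pi i/q_k}.\tag{5}$$

The Hamiltonian $H_0$ is a sum of terms $-(u'^\dagger w+\text{h.c.})$. These couple $w$ of each layer to $u'$ of the next layer in its link. At each node they also couple $w$ of the last layer of every incoming link to $u'$ of the first layer of every outgoing link. The network is connected and has $d\sum_kq_k$ bands. The case $d=r=1$, $q_1=2$ is the Creutz ladder.

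**Theorem 2.** This network cages $M$ bosons for every $M<Q=\operatorname{lcm}(q_1,\dots,q_r)$. Bosons that start on links inside the cube $|n|_\infty\le R$ never leave the cube $|n|_\infty\le R+M$.

*Proof.* Fix $k$ and a set $X$ of nodes. On a link from $n$ to $n'$ put $\epsilon=1_X(n)$ and $\epsilon'=1_X(n')$. Define a unitary $G_{X,k}$ as follows.

- The modes before layer $k$ are multiplied by $\omega_k^{\epsilon}$.
- The modes after layer $k$ are multiplied by $\omega_k^{\epsilon'}$.
- In layer $k$, $c_j\mapsto\omega_k^{\epsilon}c_{j+\epsilon-\epsilon'}$.

In layer $k$ this gives $u\mapsto\omega_k^\epsilon u$ and $w\mapsto\omega_k^{\epsilon'}w$. Both modes in each hopping term thus receive the same phase, and $G_{X,k}$ commutes with $H_0$. It commutes with $V$ because it only permutes sites and changes phases.

Let $X_b=\{n:|n|_\infty>R+b\}$ for $b=0,\dots,M-1$. The initial state $\psi$ is fixed by every $G_{X_b,k}$, and hence so is every $\phi\in\mathcal A\psi$.

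Suppose a Fock state occurring in $\phi$ has a boson on a link with both ends in $X_{M-1}$. The sets of links crossing the boundaries of $X_0,\dots,X_{M-1}$ are disjoint. The other $M-1$ bosons therefore leave one of these sets empty, say the one for $X_b$.

The Fock state is then an eigenvector of $G_{X_b,k}$ with eigenvalue $\omega_k^{\pm N}$, where $N\ge1$ counts the bosons on links inside $X_b$. Invariance of $\phi$ forces $q_k\mid N$ for all $k$. This contradicts $N\le M<Q$. ∎

### B. Two particles

Take the chain with $r=1$ and $q_1=3$. Each layer has a third Fourier mode $v$, which does not hop. For two bosons in one layer, $V$ is the projector onto the three states

$$\frac{|uu\rangle+\sqrt2|wv\rangle}{\sqrt3},\qquad\frac{|ww\rangle+\sqrt2|uv\rangle}{\sqrt3},\qquad\frac{|vv\rangle+\sqrt2|uw\rangle}{\sqrt3}.$$

The interacting states form two closed blocks per cell. The first is the seven-state chain

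$$w_{n-1}v_n,\quad u_nv_n,\quad w_nw_n,\quad w_nu_{n+1},\quad u_{n+1}u_{n+1},\quad w_{n+1}v_{n+1},\quad u_{n+2}v_{n+1}.$$

The second consists of $v_nv_n$ and the four products of $\{w_{n-1},u_n\}$ with $\{w_n,u_{n+1}\}$.

The interaction has rank one in each reflection sector of the first block, and also in the second block. The renormalized energies are therefore the zeros of

$$3E(E^2-1)-U(3E^2-1),\qquad(E^2-1)(E^2-4)-UE(E^2-3),\qquad3E(E^2-4)-U(3E^2-8).\tag{6}$$

All other energies are $0,\pm1,\pm2$. The two-boson spectrum thus has ten renormalized flat bands and no dispersive band.

### C. Three particles and beyond

The largest value of $Q$ with $\sum_kq_k\le\nu$ is Landau's function $g(\nu)$, which satisfies $\ln g(\nu)\sim\sqrt{\nu\ln\nu}$ [16]. Inserting one-site layers adjusts the band number without affecting the proof of Theorem 2. So there are $\nu$-band chains with $\mu\ge g(\nu)$, and connected $d$-dimensional networks with $\mu\ge g(\lfloor\nu/d\rfloor)$.

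For example, layers $(2,3)$ cage five bosons with five bands. Layers $(2,3,5,7)$ cage 209 bosons with 17 bands.

The chain $(2,3)$ is itself a quantum caging network. A cell consists of $w$ of a two-site layer, the following three-site layer, and $u$ of the next two-site layer. Hence the pair terms in Eq. (3) need not lead to pair transport.

## V. Breakdown of caging

### A. Fastest cycles

Consider any extended network, and fix a linear function $f:\mathbb Z^d\to\mathbb R$ that is injective. A *cycle* is a walk of $\ell\ge1$ bonds from a site $x$ to a translate $x+s$. Its speed is $f(s)/\ell$.

Every cycle splits into cycles of length at most $\nu$, so there is a maximal speed $\lambda$. It is positive because the network is extended and walks can be reversed. Cycles of speed $\lambda$ are *optimal*, and their bonds are *fast*. A *strip* is a connected component of the graph of fast bonds. This is the critical graph of max-plus algebra [17]. Appendix A proves the following facts.

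**Lemma 3.**

(a) Every cycle made of fast bonds is optimal. A strip $K$ is divided into *slices*, indexed by $\mathbb Z$, and each fast bond leads from one slice to the next. The translations preserving $K$ are the multiples of one vector $s$, which shifts the slices by some $p\le\nu$. Any $p$ consecutive slices contain each type of $K$ exactly once. Strips sharing a type are translates of each other.

(b) Any $\nu+1$ consecutive slices form a connected graph.

(c) Choose $K$ with the largest mean number of fast bonds per slice and, subject to this, the smallest $p$. Let $\sigma$ map $K$ into the network, commute with $s$, send fast bonds to bonds, and be injective on each slice. Then $\sigma$ is an isomorphism onto a strip with the same $s$ and $p$.

### B. Constant interaction

**Theorem 4.** For every extended network there is an $M\le\nu\,3^{(\nu-1)/3}$ such that $M$ bosons are not caged at $U$. This holds for all large $|U|$, and for all but countably many $U$. For $\nu=2,3$ one can take $M\le\nu$.

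*Proof.* Let $\ell$ be the least length of an optimal cycle. All optimal cycles of this length have the same displacement $s_0$, since $f(s_0)=\lambda\ell$. Let $h(\gamma)$ be the product of the hopping amplitudes along such a cycle, and put

$$\Theta_M=\sum_{\gamma\ \text{mod translations}}h(\gamma)^M.\tag{7}$$

Appendix B shows that $\Theta_M\neq0$ implies the stated breakdown for $M$ bosons. By the Vandermonde determinant, $\Theta_M\ne0$ for some $M$ not exceeding the number of distinct values of $h(\gamma)$.

To count these values, consider the cycles starting at a fixed site. No type occurs at two different steps $0\le j<j'<\ell$, even on different cycles. Otherwise the first $j$ steps of one cycle and the translated last $\ell-j'$ steps of the other would form a shorter optimal cycle.

By Lemma 3(a), the sites reached at the same step also have distinct types. If there are $m_j$ of them at step $j$, then $\sum_{j=1}^{\ell-1}m_j\le\nu-1$. The number of cycles from the fixed site is at most $\prod_jm_j\le3^{(\nu-1)/3}$.

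The $\ell$ rotations of a cycle start at different types and have equal weight. So there are at most $(\nu/\ell)\max\prod_jm_j$ distinct values. This is at most $\nu\,3^{(\nu-1)/3}$, and at most $\nu$ when $\nu=2,3$. ∎

For the chains of Sec. IV, Eq. (7) gives

$$\Theta_M=r\prod_k\Big[(-q_k)^{-M}\sum_j\omega_k^{jM}\Big].$$

This is nonzero at $M=Q$, so these chains have $\mu=Q$ exactly. The theorem also shows that no extended two-band network cages all pairs. The example of Sec. IV B therefore has the fewest bands possible.

### C. The exact threshold

**Theorem 5.** Every extended network with $\nu$ bands satisfies

$$\mu\le\max\big\{g(\nu),\ 200(\nu+1)^4+\nu\,g(\lfloor\nu/2\rfloor)\big\}.\tag{8}$$

Consequently, for all sufficiently large $\nu$, the largest threshold of an extended $\nu$-band network is exactly $g(\nu)$.

The second statement follows from the first, Sec. IV C and Landau's asymptotic formula.

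To prove Eq. (8), we use a large cluster as a probe that marks sites by leaving small numbers of bosons on them. The marks distinguish all paths that are not related by a symmetry. The remaining interference is then controlled by the order of a permutation.

We use the unnormalized Fock basis $\prod_x(c_x^\dagger)^{n_x}|0\rangle$. The elementary operation is constructed in Appendix C.

**Lemma 6.** Let $L\ge5$ and $M\ge50L$. Let $a_0,b_0,m$ be nonnegative integers with $b_0\le M-a_0\le L$ and $M-a_0-b_0+m\le L$. Then some element of $\mathcal A$ maps every Fock state having a site $x$ with $n_x=a_0$ to

$$\sum_{y:\,n_y=b_0}h_{yx}^{\,a_0-m}\ \big|n_x\to m,\ n_y\to a_0+b_0-m\big\rangle,\tag{9}$$

with all other occupations unchanged.

In words, the cluster leaves the label $m$ behind and steps onto a neighbor carrying the label $b_0$.

*Proof of Theorem 5.* Take $K$, $s$, $p$ from Lemma 3(c), and regard $K$ as a graph of fast bonds. Let $F$ consist of the slices $0,\dots,\nu$, and put $W=F\cup(F+s)$. Both graphs are connected, and $N=|W|\le\nu(\nu+2)$. Set

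$$L=2(\nu+1)^4,\qquad M_0=50L,$$

and let $M\ge M_0$. All labels below are distinct and at most $2N+1$, so their total is less than $L$.

An *embedding* of $F$, $W$ or $K$ is an injective map into the network that sends bonds to bonds. It is *faithful* if there are phases $\theta_j$ such that

$$h_{\sigma j,\sigma i}=\theta_j\,h_{ji}\,\theta_i^{-1}\tag{10}$$

on all bonds of its domain.

Fix a root $o\in F$ and distinct labels $m_j\in\{1,\dots,N\}$ for $j\in F\setminus\{o\}$. For an embedding $\sigma$ of $F$, let $|\sigma\rangle$ have $m_j$ bosons on $\sigma j$ and all remaining bosons on $\sigma o$. This state determines $\sigma$, and there are finitely many such states up to translation. We build an operator $T\in\mathcal A$ on their span in three stages.

*1. Marking.* Choose distinct temporary labels $m'_j\in\{N+1,\dots,2N\}$ for $j\in W$, with $m_o'=2N$. Follow a closed walk from $o$ that uses every bond of $W$, in either direction. At each step apply Lemma 6, leaving $m'_j$ on the site $j$ being vacated. Take $b_0$ to be the current label of the next site, or $0$ if it has none yet.

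A nonzero label identifies a unique site. The label $0$ produces a sum over all empty neighbors. The result is a sum over the embeddings of $W$ that extend $\sigma$, each represented by a fully marked state.

*2. Filtering.* Let $C$ be a closed walk from $o$ in $W$, and let $\Phi_C(\sigma)$ be the product of the hopping amplitudes along its image. Put $L'=\sum_jm'_j$.

Moving the cluster around $C$, while restoring every label, multiplies a fully marked state by $\Phi_C(\sigma)^{M-L'}$. Using the label $2N+1$ at $o$ instead gives $\Phi_C(\sigma)^{M-L'-1}$. These two numbers determine $\Phi_C(\sigma)$.

An embedding is faithful exactly when all its $\Phi_C$ agree with those of the identity embedding. Indeed, out-and-back walks fix the moduli of the amplitudes, and the other closed walks then fix the fluxes.

There are finitely many embeddings up to translation. Hence a polynomial in these diagonal operators equals $1$ on the faithful embeddings and $0$ on all others. We apply this polynomial.

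*3. Shifting.* Follow a walk from $o$ to $o+s$ that visits every site of $W$. On the last departure from a site $j\neq o+s$, leave $m_{j-s}$ if $j\in F+s$, and leave $0$ otherwise. On all other departures leave $m'_j$. The final state is the one associated with the embedding $j\mapsto\sigma(j+s)$ of $F$.

*The trace.* An embedding of $W$ contributes to $\tau_s(T)$ exactly when it is faithful and $\sigma(j+s)=\sigma j+s$ on $F$. It then extends periodically to $K$, and by Lemma 3(c) the extension is an isomorphism onto a strip.

Compare Eq. (10) on a bond of $F$ and on its translate. Since $F$ is connected,

$$\chi(\sigma)=\theta_{j+s}/\theta_j$$

does not depend on $j$. In particular, the extension is faithful on all of $K$.

Each boson moved from $i$ to $j$ contributes a factor $\theta_j/\theta_i$ relative to the identity embedding. The net effect of $T$ is to shift all $M$ bosons by $s$. Therefore

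$$\tau_s(T)=\kappa\sum_\sigma\chi(\sigma)^M,\tag{11}$$

where $\kappa\neq0$ is the amplitude of the identity embedding. The sum runs over faithful embeddings of $K$ that commute with $s$, modulo translations.

The embeddings with image $K$ form a group $\Gamma$, and $\chi$ is a character of it. Let $\nu_K$ be the number of types in $K$. An element of $\Gamma$ that fixes every type shifts all slices by the same multiple of $p$, so it is a translation. Thus $\Gamma$ is a group of permutations of $\nu_K$ objects.

The image of $\chi$ is cyclic, of some order $q$, and is generated by the image of a single permutation. So $q$ divides the order of that permutation, and

$$q\le g(\nu_K).\tag{12}$$

Suppose the images in Eq. (11) fall into $n_0$ translation classes of strips. These classes have disjoint sets of types, so $n_0\nu_K\le\nu$. The embeddings belonging to one class form a coset $\sigma_i\Gamma$. For $q\mid M$ we obtain

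$$\tau_s(T)=\kappa\,|\Gamma|\sum_{i=1}^{n_0}\chi(\sigma_i)^M.\tag{13}$$

By the Vandermonde determinant, this sum cannot vanish for $n_0$ consecutive multiples of $q$. For some $M$ among the first $n_0$ multiples of $q$ that are at least $M_0$, the network therefore does not cage $M$ bosons.

- If $n_0=1$, then either $M=q\le g(\nu)$ or $M<2M_0$.
- If $n_0\ge2$, then $\nu_K\le\nu/2$ and $M<M_0+n_0q\le M_0+\nu\,g(\lfloor\nu/2\rfloor)$.

Since $2M_0=200(\nu+1)^4$, this proves Eq. (8). ∎

## VI. Conclusions and perspectives

Renormalized compact states exist for every particle number in all extended quantum caging networks. Beyond these special states, suitable $\nu$-band chains cage every compact state of up to $g(\nu)-1$ bosons. For large $\nu$ no extended network does better, and Theorem 4 gives the same conclusion for $\nu=2,3$. The pair transport found in two-band chains [6] is the first case of this law, $g(2)=2$.

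Three questions remain open.

1. We have not shown that the maximal threshold equals $g(\nu)$ for intermediate $\nu$.
2. Theorem 5 allows $U$ to vary in time. At a generic constant $U$, we only locate the maximal threshold between $g(\nu)$ and $\nu\,3^{(\nu-1)/3}$.
3. If the network must be connected in all $d\ge2$ directions, our bounds for large $\nu$ are $g(\lfloor\nu/d\rfloor)$ and $g(\nu)$.

## Appendix A: Strips

**(a)** Consider a walk from $x$ to $x+s'$ that uses fast bonds $\ell_+$ times forward and $\ell_-$ times backward. Replace each backward step by the remainder of an optimal cycle through that bond. The resulting walk has speed at most $\lambda$, which gives $f(s')\le\lambda(\ell_+-\ell_-)$. Applying the same argument to the reversed walk yields

$$f(s')=\lambda(\ell_+-\ell_-).\tag{A1}$$

Cycles of fast bonds are therefore optimal. Taking $s'=0$ shows that the net number of forward steps defines a slice index.

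A translation carrying one site of $K$ to another preserves $K$, and it shifts the slices by $f(s')/\lambda$. Since $f$ is injective, these translations form an infinite cyclic group. Its generator $s$ shifts the slices by $p=f(s)/\lambda\ge1$, and each type of $K$ occurs once in $p$ consecutive slices.

Every site of $K$ has incoming and outgoing fast bonds. So no slice is empty, and $p\le\nu$. Finally, translates of strips are strips, so two strips sharing a type are translates.

**(b)** For sites in the same slice $k$, write $i\sim_tj$ if they are connected within the slices $k,\dots,k+t$. Cutting a path at its visits to slice $k$ shows that $\sim_{t+1}$ is determined by $\sim_t$.

These relations are periodic and become coarser as $t$ grows. They start with at most $\nu$ classes per period, so they are constant for $t\ge\nu$.

By periodicity there is a $t_0$ such that any two sites of a slice are joined by a path descending at most $t_0$ slices. Advancing both sites by $t_0$ steps first shows that the limiting relation joins the whole slice. Every site in the next $\nu$ slices is connected back to that slice through incoming bonds.

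**(c)** The map $\sigma$ preserves the length and displacement of cycles in $K$, so it sends fast bonds to fast bonds. Its image lies in one strip $K'$, and it preserves differences of slice indices. Hence it is injective.

The strip $K'$ therefore has at least as many bonds per slice as $K$. By maximality the two numbers are equal, and $\sigma$ is onto. Since $s$ preserves $K'$, the period of $K'$ divides $p$. By minimality it equals $p$.

## Appendix B: Strong-coupling expansion

For $M=1$, $\Theta_1=\tau_{s_0}(h^\ell)$ and the claim follows from Sec. II. For $M\ge2$ put

$$\eta=1/U,\qquad\tilde H=V-\tfrac12M(M-1)+\eta H_0.$$

Let $P$ project onto the states $|M;x\rangle$ with all bosons on one site. For small $\eta$, the spectral projector $\Pi$ of $\tilde H$ near zero is analytic in $\eta$ and equals $P$ at $\eta=0$. The standard effective Hamiltonian [18] on the range of $P$ is

$$B=(P\Pi P)^{-1}P\tilde H\Pi P.$$

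It satisfies $\tilde H\Pi P=\Pi PB$.

The coefficient of $\eta^j$ in $B$ consists of products of $j$ factors $H_0$ and functions of $V$. It cannot connect $|M;x\rangle$ to $|M;y\rangle$ unless $j\ge M\operatorname{dist}(x,y)$. The diagonal entries are $O(\eta)$.

For a bond $x\to y$, the leading process moves the bosons one by one through the gaps $j(M-j)$. This gives

$$B_{yx}=\frac{M}{(M-1)!}\,h_{yx}^M\,\eta^M+O(\eta^{M+1}).$$

Since no cycle is faster than $\lambda$, we have $\operatorname{dist}(x,x+s_0)\ge\ell$ for every $x$. Therefore

$$\tau_{s_0}(B^\ell)=\Big[\frac{M}{(M-1)!}\Big]^\ell\,\Theta_M\,\eta^{M\ell}+O(\eta^{M\ell+1}).\tag{B1}$$

If $M$ bosons were caged at $U$, one polynomial in $\tilde H$ would annihilate all the states $|M;x\rangle$. It would then annihilate $B$. For $\Theta_M\neq0$ and large $|U|$, this contradicts Eq. (B1) and Sec. II.

Finally, fix such a large $U$ and a state $\psi=|M;x\rangle$ that is not caged there. For each $n$, linear dependence of $\psi,H(U)\psi,\dots,H(U)^n\psi$ is then a nontrivial polynomial condition on $U$. So caging can occur for at most countably many $U$.

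## Appendix C: Moving a cluster

In the unnormalized basis, a hop $x\to y$ has amplitude $n_xh_{yx}$ and changes $V$ by $n_y-n_x+1$. The spectral projectors $P_v$ of $V$ are polynomials in $V$. Hence

$$E_\delta=\sum_vP_{v+\delta}H_0P_v\in\mathcal A.$$

The operator $E_\delta$ consists of the hops with $n_y-n_x+1=\delta$. In addition, $E_0$ contains $\sum_xh_{xx}n_x$.

We call an operation *available* on a set of Fock states if some element of $\mathcal A$ performs it on all of them. We carry out the transfer in Lemma 6 in five steps.

### 1. Filling the target site

Suppose $n_x=a\ge M-4L$ and $0\le\beta<3L$. Every hop in $E_{\beta-a+1}$ starts at $x$, since no other site holds enough bosons. So $E_{\beta-a+1}/a$ removes one boson from $x$ and acts on the other sites as

$$f_\beta=\sum_{y\ne x}h_{yx}\,|\beta+1\rangle\langle\beta|_y.$$

The value of $a$ is known after each hop. Any linear combination of words of equal length, at most $3L$, in the $f_\beta$ is therefore available. In particular, so is

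$$[f_{3L-1},[\dots,[f_{b_0+1},f_{b_0}]]]=\sum_{y\neq x}h_{yx}^{3L-b_0}\,|3L\rangle\langle b_0|_y.\tag{C1}$$

This produces the sum over $y$ in Eq. (9).

### 2. Unambiguous steps

Let $\mathcal T(a,b)$ be the set of Fock states with two large sites, $n_x=a$ and $n_y=b$. The other sites are *spectators*, and they hold $l=M-a-b$ bosons. After step 1, $l\le L$.

Let $R$ move one boson from $x$ to $y$ with amplitude $h_{yx}$. This hop has $\delta=b-a+1$. For $a,b\ge3L$, the only other terms with the same $\delta$ are:

- a hop from $y$ to a spectator holding $2b-a$ bosons;
- a hop to $x$ from a spectator holding $2a-b$ bosons;
- hops among spectators, the hop $y\to x$, and diagonal terms, all of which require $|a-b|\le L$.

Thus $R=E_{b-a+1}/a$ is available except in three zones, near $b=M/3$, $M/2$ and $2M/3$.

### 3. The zones near $M/3$ and $2M/3$

Start the first zone at $2b-a\in\{-3,-2,-1\}$. Some number $J\le L$ of steps $R$ brings $2b-a$ above $l$. All sets $\mathcal T(a',b')$ used below have at most $2L$ spectator bosons, and $a',b'$ lie within $2L$ of $2M/3$ and $M/3$ respectively.

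Let $S_\beta$ move one boson from $y$ to a spectator $z$ with $n_z=\beta$, with amplitude $h_{zy}$, summed over $z$. It commutes with $R$ and vanishes for $\beta<0$. Since $M\ge50L$, on these sets and for $|\beta|\le4L$ we have

$$E_{\beta-b'+1}=b'S_\beta+\delta_{\beta,\,2b'-a'}\,a'R.\tag{C2}$$

We show by induction on $j$ that $R^j$ is available on $\mathcal T(a,b-i)$ for all $i\ge0$ with $i+j\le J$. Put $a'=a-j$, $b'=b-i+j$ and $\beta=2b'-a'$. On $\mathcal T(a,b-i)$,

$$a'R^{j+1}=E_{\beta-b'+1}R^j-b'R^jS_\beta.\tag{C3}$$

If $\beta<0$, the last term vanishes. Otherwise $\beta\ne2(b-i)-a$, because the latter is negative. Equation (C2) then makes $S_\beta$ available on $\mathcal T(a,b-i)$. It maps this set into the span of $\mathcal T(a,b-i-1)$, where $R^j$ is available. This completes the induction.

Start the zone near $2M/3$ at $2a-b\in\{l+1,l+2,l+3\}$. Let $S'_\beta$ move one boson to $x$ from a spectator $z$ with $n_z=\beta$, with amplitude $h_{xz}$. Now

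$$E_{a'-\beta+1}=\beta S'_\beta+\delta_{\beta,\,2a'-b'}\,a'R.$$

The same induction applies to the sets $\mathcal T(a+i,b)$. Indeed, $S'_\beta$ vanishes unless $1\le\beta\le l$. In that range it is available on $\mathcal T(a+i,b)$, because $\beta<2(a+i)-b$.

### 4. The zone near $M/2$

Label the states of the pair $x,y$ by $D=n_x-n_y$, and call $|D|$ the *level*. Start at $D_0\in\{L+2,L+3\}$, so that $D_0\ge7$. Write $h=h_{yx}$. We need the map $|D_0\rangle\mapsto h^{D_0}|{-D_0}\rangle$.

On levels up to $D_0$, and for $|\delta|<D_0$, no hop in $E_\delta$ connects the pair to a spectator. Hence $E_\delta=A_\delta+B_\delta$, where $A_\delta$ acts on the pair and $B_\delta$ on the spectators. The $A$'s commute with the $B$'s, and $B_\delta=0$ for $|\delta|\ge L$.

It follows that $A_{D_0-1}$ is available. So is every nested commutator of $A$'s whose innermost entry is $A_{1-D_0}$.

For $\delta\ne0$, $A_\delta$ maps level $|\delta-1|$ to level $|\delta+1|$ and annihilates all other levels. Consider a word in these operators that starts with $A_{1-D_0}$ and then stays below level $D_0$. It equals the corresponding nested commutator, because all products in another order vanish. Such a word is therefore available, and it may be followed by $A_{D_0-1}$.

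Below, the $\kappa_i$ are positive numbers that depend only on $a+b$ and $D_0$.

*Even $D_0$.* Descending to level $0$ and ascending again gives

$$|D_0\rangle\mapsto\kappa_1h^{D_0}|{-D_0}\rangle+\kappa_2|h|^{D_0}|D_0\rangle.$$

The path $D_0\to\dots\to2\to4\to2\to4\to\dots\to D_0$ has the same length and gives $\kappa_3|h|^{D_0}|D_0\rangle$. A linear combination of the two is the required map.

*Odd $D_0$.* The operator $A_0$ is the sum of the hops between $|1\rangle$ and $|{-1}\rangle$ and a diagonal term that is affine in $D$. Let $X_j$ be the word descending from level $D_0$ to level $j$. In the available operator

$$Y=[A_0,X_1]-\frac{D_0-1}{D_0-3}\,[A_{-2},[A_0,X_3]]$$

the diagonal contributions cancel, and

$$Y|D_0\rangle=\kappa_4h^{(D_0+1)/2}|{-1}\rangle.$$

Moreover, $Y$ annihilates all other levels. Commuting successively with $A_2,A_4,\dots,A_{D_0-3}$ and then applying $A_{D_0-1}$ gives a positive multiple of $h^{D_0}|{-D_0}\rangle$.

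### 5. Emptying the initial site

Continue until $n_x=3L$. The site $y$ now holds $b\ge M-4L$ bosons. For $1\le\beta\le3L$, the operator $E_{b-\beta+1}/\beta$ adds one boson to $y$ and acts on the other sites as

$$f^-_\beta=\sum_{z\ne y}h_{yz}\,|\beta-1\rangle\langle\beta|_z.$$

As in step 1, the commutator

$$[f^-_{m+1},[\dots,[f^-_{3L-1},f^-_{3L}]]]=\sum_{z\neq y}h_{yz}^{3L-m}\,|m\rangle\langle3L|_z$$

is available. Only $z=x$ contributes. In total $a_0-m$ bosons have moved from $x$ to $y$, each with amplitude $h_{yx}$, and all other occupations are unchanged. This proves Lemma 6. ∎
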